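\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\dom}{\mathrm D}
\newcommand{\leb}{\mathscr L^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\de}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\sto}{\rightrightarrows}
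\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\co}{co}
\newcommand{\claim}[2]{\par\smallskip\noindent\textbf{Claim #1.} \emph{#2}\par\smallskip}

\title{Rigidity of geodesically convex functionals in Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 49Q22; Secondary: 52A41, 49J45}
\keywords{Displacement convexity, generalized geodesics, Wasserstein barycenters, particle systems, JKO scheme}

\begin{document}

\begin{abstract}
We consider lower semicontinuous, geodesically convex functionals on the Wasserstein space over a smooth uniformly convex body of $\R^d$, $d\ge2$, and we only assume that their domain is dense. We prove that every such functional is convex along generalized geodesics. In particular, its displacement convexity does not depend on the choice of the scalar product of $\R^d$.

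We also prove that every such functional is bounded on uniformly bounded densities supported in a compact subset of the interior. Therefore, unlike in dimension one, it cannot control any derivative of the density. The results extend to $\lambda$-convex functionals, and to functionals on $\cP_2(\R^d)$ which are densely defined over some ball and for which compactly supported measures are dense in energy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of McCann \cite{McCann}, convexity along the geodesics of $(\cP_2(\R^d),W_2)$ has been a basic tool for variational problems and evolution equations in spaces of probability measures. Three versions of this notion are in use. Write $\iota_X$ for the law of a random variable $X$, let $\phi:\cP_2(\R^d)\to(-\infty,+\infty]$ have domain $\dom(\phi):=\{\phi<+\infty\}$, and consider the inequality
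\begin{equation}\label{eq:conv}
\phi(\iota_{(1-t)X_0+tX_1})\le(1-t)\phi(\mu_0)+t\phi(\mu_1)-\frac\lambda2t(1-t)\,\E|X_0-X_1|^2,\qquad t\in[0,1],
\end{equation}
for a coupling $(X_0,X_1)$ of $\mu_0,\mu_1\in\dom(\phi)$. The functional is
\begin{itemize}
\item \emph{geodesically $\lambda$-convex} if, for all $\mu_0,\mu_1$, \eqref{eq:conv} holds for some optimal coupling;
\item \emph{$\lambda$-convex along generalized geodesics} if, for all $\mu_0,\mu_1$ and every base $\sigma\in\cP_2(\R^d)$, there is a triple $(X_0,X_1,Z)$ satisfying \eqref{eq:conv} and
\begin{equation}\label{eq:gg}
\iota_{X_0}=\mu_0,\quad\iota_{X_1}=\mu_1,\quad\iota_Z=\sigma,\qquad (X_0,Z)\text{ and }(X_1,Z)\text{ are optimal};
\end{equation}
\item \emph{totally $\lambda$-convex} if \eqref{eq:conv} holds for all couplings.
\end{itemize}
The first notion is the intrinsic one. The second was introduced in \cite[Section 9.2]{AGS} (with $\sigma\in\dom(\phi)$) to compensate for the lack of convexity of $W_2^2$, and it is the usual hypothesis in the analysis of the JKO scheme. The third one reduces the theory to convex analysis in $L^2$ \cite{CSS}.

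Cavagnari, Savar\'e and Sodini \cite[Theorem 9.1]{CSS} discovered that, if $d\ge2$, the three notions agree when a suitable core of discrete measures is dense in energy, for instance when $\phi$ is continuous. Parker \cite{Parker} independently obtained the same conclusion for differentiable functionals. These results cannot cover the energies which drive diffusions, since the entropy is not totally convex. For such energies, convexity along generalized geodesics has been checked on their explicit formulae \cite[Section 9.3]{AGS}. We address two questions.
\begin{enumerate}[label=\rm$\langle$Q.\arabic*$\rangle$]
\item\label{q1} How singular can a geodesically convex functional be? In particular, can it control derivatives of the density? Villani asked for examples beyond those of McCann \cite[Open Problem 5.17]{Villani}, and Carrillo and Slep\v cev \cite{CS} found examples of first order in dimension one.
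\item\label{q2} Does geodesic convexity imply convexity along generalized geodesics, when neither regularity nor a formula for $\phi$ is available?
\end{enumerate}

\subsubsection*{\bfseries The main result}
We call \emph{smooth body} a compact convex set with nonempty interior whose boundary is of class $C^\infty$ and has positive definite second fundamental form. We say that compactly supported measures are \emph{dense in energy} if every $\mu\in\dom(\phi)$ is the $W_2$-limit of compactly supported measures $\mu_n$ with $\phi(\mu_n)\to\phi(\mu)$.

\begin{theorem}[Rigidity of geodesic convexity]\label{thm:main}
Let $d\ge2$, $\lambda\in\R$, and let $\phi:\cP_2(\R^d)\to(-\infty,+\infty]$ be lower semicontinuous and geodesically $\lambda$-convex. Assume that
\begin{equation}\label{eq:dense}
\dom(\phi)\cap\cP(V)\text{ is $W_2$-dense in }\cP(V)\text{ for some smooth body }V.
\end{equation}
\begin{enumerate}
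\item For every compact set $K\subset\intt V$ and every $M>0$,
\[
\sup\big\{\phi(\mu):\mu\in\cP(K),\ \mu\le M\leb\big\}<+\infty.
\]
\item For every $\sigma\in\cP_2(\R^d)$ and all compactly supported $\mu_0,\mu_1\in\dom(\phi)$ there is a triple satisfying \eqref{eq:conv} and \eqref{eq:gg}.
\item If compactly supported measures are dense in energy, in particular if $\dom(\phi)\subset\cP(U)$ for a bounded set $U$, then $\phi$ is $\lambda$-convex along generalized geodesics.
\end{enumerate}
\end{theorem}

The body $V$ can be an arbitrarily small ball, and $\mu_0,\mu_1$ need not be supported in it. Condition \eqref{eq:dense} holds if $\phi$ is finite on the smooth positive densities on $V$, or on the smooth densities with compact support in $\intt V$, or on the discrete measures in $V$.

\subsubsection*{\bfseries Contributions and applications}
Item (1) answers \ref{q1} for densely defined functionals: away from the boundary, an upper bound on the density already bounds the energy, however rough the density is (Corollary \ref{cor:noreg}). This is false for $d=1$. Items (2) and (3) answer \ref{q2}. They imply that displacement convexity is invariant under all linear changes of variables (Corollary \ref{cor:affine}), although optimal couplings are not, and they make the results of \cite[Chapter 4]{AGS} on the JKO scheme available under the intrinsic hypothesis. Some condition on the domain is necessary (Example \ref{ex:two}). Two points remain open: whether \eqref{eq:dense} suffices when $V$ has corners, and whether the approximation of the tails in (3) can be dropped.

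\subsubsection*{\bfseries Strategy and related ideas}
The proof has three stages. Density in $W_2$ gives no information on supports, so we first use barycenters to produce measures of finite energy which are concentrated on prescribed small balls, with prescribed masses. We then regard these balls as particles, and show that they can be split indefinitely while the energy and the total volume stay bounded. This gives (1). Finally, we show that a generalized geodesic with discrete base is a limit of curves which are \emph{locally} geodesics. By (1) the energy is finite, hence convex, along these curves.

Two ideas are taken from \cite[Sections 6 and 9]{CSS}: nonoptimal interpolations may be locally optimal, and collisions can be removed by a perturbation when $d\ge2$. The derivation of Jensen's inequality from the gradient flow is due to \cite{DS} for geodesics and to \cite{HLZ} for barycenters. The first stage was suggested by two known phenomena: displacement interpolation does not preserve convexity of supports \cite{SW}, and the multi-marginal analogue of Minty's theorem discussed in \cite{BBPW} fails in higher dimension \cite{Lim}.

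\subsubsection*{\bfseries Plan of the paper}
\textbf{Section \ref{sec:prel}} collects the known results we need. \textbf{Part I} answers \ref{q1}: supports are localized in \textbf{Section \ref{sec:supp}} and the energy bound is proved in \textbf{Section \ref{sec:bound}}. \textbf{Part II} answers \ref{q2} in \textbf{Section \ref{sec:gg}}, which can be read first, and ends with applications and examples in \textbf{Section \ref{sec:appl}}. \textbf{Appendix \ref{app}} contains a construction for convex bodies.

\section{Preliminaries}\label{sec:prel}

We denote by $B_r(x)$ the closed ball, $B_r:=B_r(0)$, by $e_1,\dots,e_d$ the canonical basis, by $\co E$ the convex hull of $E$, and by $\cP(E)$ the probability measures concentrated on $E$. We use the following facts from \cite[Chapters 6, 7]{AGS} without further mention. A coupling is optimal if and only if its support is cyclically monotone, and optimality is stable under $W_2$-convergence. Geodesics are the linear interpolations of optimal couplings. The optimal coupling is unique if one marginal is absolutely continuous.

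Subtracting $\frac\lambda2\int|x|^2\de\mu$ from $\phi$ turns \eqref{eq:conv} into the same inequality with $\lambda=0$, for every coupling. \emph{We therefore assume $\lambda=0$ in all the proofs.}

\begin{lemma}[Local convexity]\label{le:TN}
Let $O$ be a convex subset of $\R^n$ and let $Z\subset O$ be relatively closed. Assume that every point of $Z$ has a neighborhood in which any two points of $Z$ have their midpoint in $Z$. Then $Z$ contains the convex hull of each of its path connected subsets.
\end{lemma}
\begin{proof}
Join finitely many points of such a subset by paths in $Z$, and let $Q\subset O$ be the convex hull of the paths. The set $Z\cap Q$ is compact and locally convex. Its connected components are convex by the Tietze--Nakajima theorem: a closed, connected, locally convex subset of $\R^n$ is convex \cite{Valentine}.
\end{proof}

\begin{theorem}[Gradient flows]\label{thm:flow}
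Let $V$ be compact and convex, and let $\phi$ be lower semicontinuous and geodesically convex with $\emptyset\ne\dom(\phi)\subset\cP(V)$. There are $1$-Lipschitz maps $\mathsf S_t:\overline{\dom(\phi)}\to\dom(\phi)$, $t>0$, such that $\mathsf S_t\mu\to\mu$ as $t\downarrow0$ and
\begin{equation}\label{eq:EVI}
\tfrac12W_2^2(\mathsf S_t\mu,\nu)-\tfrac12W_2^2(\mu,\nu)\le t\big(\phi(\nu)-\phi(\mathsf S_t\mu)\big)\qquad\text{for every }\nu\in\dom(\phi).
\end{equation}
\end{theorem}

This classical result does not use generalized geodesics. Curves of maximal slope exist because sublevels are compact \cite[Section 2.4]{AGS}; they are contractive and satisfy the Evolution Variational Inequality by \cite[Theorems 11.1.3, 11.1.4]{AGS}; its integrated form \eqref{eq:EVI} extends to $\overline{\dom(\phi)}$ by lower semicontinuity. See also \cite{Savare}.

In Part I we will work under the assumption
\begin{equation}\label{eq:H}
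\begin{gathered}
d\ge2,\quad V\text{ is a smooth body},\quad\overline{\dom(\phi)}=\cP(V),\\
\phi\text{ is lower semicontinuous and geodesically convex}.
\end{gathered}
\end{equation}
Given weights $\theta_1,\dots,\theta_q>0$ with sum $1$, we set $\bar y:=\sum_k\theta_ky_k$ for $y\in V^q$. A plan $\gamma\in\cP(V^q)$ with marginals $\nu_1,\dots,\nu_q$ is \emph{optimal} if it maximizes $\int|\bar y|^2\de\gamma$ among the plans with these marginals. The law of $\bar y$ under an optimal plan is called a \emph{barycenter} \cite{AC}.

\begin{proposition}[Jensen's inequality]\label{prop:Jensen}
Under \eqref{eq:H}, every barycenter $\mu$ of $\nu_1,\dots,\nu_q\in\dom(\phi)$ satisfies $\phi(\mu)\le\sum_k\theta_k\phi(\nu_k)$. In particular $\phi$ is convex along every geodesic.
\end{proposition}
\begin{proof}
If $(X,Y_k)$ is an optimal coupling of $\mu'$ and $\nu_k$ for every $k$, then
\[
\sum_k\theta_kW_2^2(\mu',\nu_k)\ge\sum_k\theta_k\E|\bar Y-Y_k|^2=\sum_k\theta_k\E|Y_k|^2-\E|\bar Y|^2\ge\sum_k\theta_kW_2^2(\mu,\nu_k).
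\]
Choosing $\mu'=\mathsf S_t\mu$ and using \eqref{eq:EVI} we get $\phi(\mathsf S_t\mu)\le\sum_k\theta_k\phi(\nu_k)$. Let $t\downarrow0$.
\end{proof}

\part*{Part I. From density to boundedness}

\section{Approximation with control of the supports}\label{sec:supp}

Throughout this section we assume \eqref{eq:H}.

\begin{definition}[Localized convergence]
Let $\nu\in\cP(V)$ have a support with finitely many connected components $E_1,\dots,E_N$. We write $\nu_n\sto\nu$ if $\nu_n\to\nu$ in $\cP(V)$ and, for every small $\eps>0$,
\[
\nu_n(E_i+B_\eps)=\nu(E_i)\qquad\text{for }i=1,\dots,N\text{ and all large }n.
\]
We denote by $\cA$ the set of the limits, in this sense, of sequences in $\dom(\phi)$. A finite disjoint union $E$ of compact convex sets is \emph{admissible} if every probability measure with support $E$ belongs to $\cA$.
\end{definition}

By a diagonal argument, $\nu_n\in\cA$ and $\nu_n\sto\nu$ imply $\nu\in\cA$. Assumption \eqref{eq:H} says that $V$ is admissible. The aim of this section is the following result.

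\begin{theorem}[Localization]\label{thm:supp}
Every finite subset of $\intt V$ is admissible.
\end{theorem}

\subsection{Stability of the support of barycenters}
We fix an open ball $\Omega\supset V$.

\begin{lemma}[Stability]\label{le:stab}
Let $\psi_1,\dots,\psi_q\in C^1(\overline\Omega)$ be convex, $T_k:=\nabla\psi_k$, let $\mu\in\cP(V)$, $E:=\supp\mu$ and $\nu_k:=(T_k)_\sharp\mu$. Assume that
\begin{enumerate}[\rm(a)]
\item $\Theta(x):=\frac12|x|^2-\sum_k\theta_k\psi_k(x)$ is nonnegative in $\Omega$, and $E$ is the set of the points $x\in V$ such that $\Theta(x)=0$ and $T_k(x)\in T_k(E)$ for every $k$;
\item each $T_k(E)$ is contained in $V$ and has finitely many components, and these are convex for all indices $k$ with at most one exception;
\item $\mu$ is the only measure in $\cP(E)$ whose images under the maps $T_k$ are the measures $\nu_k$.
\end{enumerate}
If $\nu_k^n\sto\nu_k$ and $\mu^n$ is any barycenter of $\nu^n_1,\dots,\nu^n_q$, then $\mu^n\to\mu$ and, for every $\eps>0$, $\supp\mu^n\subset E+B_\eps$ for large $n$. If some $T_k$ is injective, then $\mu^n\sto\mu$.
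\end{lemma}
\begin{proof}
It is enough to argue along subsequences. Let $\gamma^n$ be the optimal plans inducing $\mu^n$. By Kantorovich duality \cite{Kellerer} there are functions $g^n_k:V\to\R$ with
\begin{equation}\label{eq:dual}
\sum_k\theta_kg_k^n(y_k)\ge\tfrac12|\bar y|^2\quad\text{on }V^q,\quad\text{with equality on }\supp\gamma^n.
\end{equation}
After the usual conjugation and normalization they are uniformly bounded and Lipschitz. We can thus assume $g_k^n\to g_k$ uniformly and $\gamma^n\to\gamma$.

Set $T:=(T_1,\dots,T_q)$ and $\psi_k^*(y):=\max_{x\in\overline\Omega}(\la x,y\ra-\psi_k(x))$. For $x\in E$ we have $\nabla\Theta(x)=0$, that is $\overline{T(x)}=x$. For $y\in\prod_kT_k(E)$,
\[
\Delta(y):=\sum_k\theta_k\psi_k^*(y_k)-\tfrac12|\bar y|^2=\Theta(\bar y)+\sum_k\theta_k\big(\psi_k^*(y_k)+\psi_k(\bar y)-\la\bar y,y_k\ra\big)\ge0,
\]
and by (a) equality holds exactly when $y\in T(E)$. Hence
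\[
\sum_k\theta_k\int g_k\de\nu_k=\int\tfrac12|\bar y|^2\de\gamma\le\sum_k\theta_k\int\psi_k^*\de\nu_k=\int\tfrac12|x|^2\de\mu .
\]
Together with the limit of \eqref{eq:dual}, this gives $\sum_k\theta_kg_k(T_k(x))=\frac12|x|^2$ on $E$. Varying one variable in the limit of \eqref{eq:dual} we deduce
\[
g_k(y')\ge g_k(T_k(x))+\la x,y'-T_k(x)\ra\qquad\text{for }x\in E,\ y'\in V.
\]
The same inequality holds for $\psi_k^*$. So the Lipschitz functions $g_k$ and $\psi_k^*$ have the same derivative almost everywhere on every segment in $T_k(E)$, and $c_k:=g_k-\psi_k^*$ is constant on every convex component of $T_k(E)$. Moreover $\sum_k\theta_kc_k\circ T_k=0$ on $E$. For the exceptional index, $c_k$ is therefore continuous with finitely many values on $T_k(E)$, and it is constant on the components as well.

Extend $c_k$ to a locally constant function near $T_k(E)$ and set $c(y):=\sum_k\theta_kc_k(y_k)$. Every limit $y$ of points of $\supp\gamma^n$ lies in $\prod_kT_k(E)$ and satisfies $\Delta(y)+c(y)=0$. Hence $c\le0$ on $\supp\gamma^n$ for large $n$. Since $\nu_k^n$ and $\nu_k$ have the same masses near the components, we also have
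\[
\int c\de\gamma^n=\sum_k\theta_k\int c_k\de\nu_k=0 .
\]
Thus $c=0$ on $\supp\gamma^n$, and every limit point $y$ satisfies $\Delta(y)=0$. This proves that $\supp\gamma^n$ is eventually contained in any neighborhood of $T(E)$, which gives the assertion on $\supp\mu^n$ and, by (c), $\mu^n\to\mu$. If $T_k$ is injective, the mass of $\mu^n$ near a component $E'$ of $E$ is the mass of $\nu_k^n$ near the component $T_k(E')$, which is $\mu(E')$.
\end{proof}

When $\Theta\equiv0$ and one map is injective, (a) and (c) are automatic. Proposition \ref{prop:Jensen} then yields:

\begin{corollary}\label{cor:stab}
Let $T_k$ be gradients of $C^1$ convex functions with $\sum_k\theta_kT_k=\id$, one of them being injective. If $E=\supp\mu$ satisfies {\rm(b)} and $(T_k)_\sharp\mu\in\cA$ for every $k$, then $\mu\in\cA$.
\end{corollary}

\subsection{Shrinking and splitting of supports}

\begin{proposition}[Shrinking]\label{prop:shrink}
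Let $C_0\cup E$ be admissible, where the smooth body $C_0$ is disjoint from the (possibly empty) compact set $E$. Then $C\cup E$ is admissible for every nonempty compact convex set $C\subset\intt C_0$.
\end{proposition}
\begin{proof}
Admissibility passes to Hausdorff limits $C^n\to C$ with $C^n\supset C$: spread a fraction $1/n$ of the mass of $C$ over $C^n$. Since $C$ can be approximated from outside by smooth bodies, we can assume that it is one. Let $C_t:=(1-t)C_0+tC$. By the same remark there is a largest $t\in[0,1]$ such that $C_t\cup E$ is admissible. Suppose $t<1$. For $t'>t$ close to $t$, Lemma \ref{le:chords} provides injective gradients of convex functions, with average $\id$, which fix $E$ and map $C_{t'}$ onto $C_t$. By Corollary \ref{cor:stab} the set $C_{t'}\cup E$ is admissible, a contradiction.
\end{proof}

In particular all the segments in $\intt V$ are admissible. After a translation we can fix $r>0$ with $B_{13r}\subset\intt V$.

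\begin{proposition}[Splitting]\label{prop:split}
Every measure in $\cP(B_{r/(2d)})$ whose support has finitely many components belongs to $\cA$.
\end{proposition}
\begin{proof}
Such a measure is a localized limit of finitely supported measures in the same ball, so we only consider the latter. Fix positive masses $m^*=(m^*_1,\dots,m^*_N)$ with sum $1$.

For the first two claims we also fix orthonormal vectors $a,b$ and distinct numbers $s_1,\dots,s_N\in(-r,r)$. For $\zeta$ in the half disc
\[
O:=\{\zeta\in\operatorname{span}(a,b):\la\zeta,b\ra>0,\ |\zeta|\le2r\}
\]
the segments $E_i:=s_ia+[-1,1]\zeta$ are disjoint. We call $\mu_\zeta^m$ the measure which is uniform on each $E_i$, with mass $m_i$.

\claim1{$\mu_\zeta^{m^*}\in\cA$ if $\zeta\in O$ and $|\zeta|=2r$.}

Let $\Pi$ be the orthogonal projection on $\operatorname{span}(a,b)$ and $q:=2N+2$. In this plane choose pairwise nonparallel unit vectors $\omega_1,\dots,\omega_q$ forming $q/2$ orthonormal pairs, with $|\la\zeta,\omega_k\ra|\ge r$. Let $l$ be the linear form on the plane with $l(a)=1$, $l(\zeta)=0$, and $p(x):=\prod_i(l(\Pi x)-s_i)^2$. For $n\le2N$ the powers $\la x,\omega_k\ra^n$ span the homogeneous polynomials of degree $n$ on the plane. Hence there are polynomials $p_k$ in one variable with
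\[
p(x)+\tfrac12\la x,b\ra^2=\sum_{k=1}^qp_k(\la x,\omega_k\ra).
\]
We apply Lemma \ref{le:stab} with the $q+1$ weights $\theta_0:=\frac12$, $\theta_k:=\frac1{2q}$ and
\[
\psi_0(x):=\kappa\la x,b\ra^2,\qquad\psi_k(x):=2\la x,\omega_k\ra^2-2q\kappa\,p_k(\la x,\omega_k\ra).
\]
For small $\kappa>0$ each $\psi_k$ is, in $\overline\Omega$, a strictly convex function of one linear form, and
\[
\Theta(x)=\tfrac12|x-\Pi x|^2+\kappa p(x).
\]
This function vanishes exactly on the lines containing the segments $E_i$, and the condition $T_0(x)\in T_0(E)$ selects $E=\bigcup_iE_i$ in these lines. This proves (a). The projections of the sets $E_i$ on $b$, or on any $\omega_k$, all contain $0$. So each $T_k(E)$ is a segment, contained in $B_{13r}$ for small $\kappa$. This proves (b).

To check (c), represent the difference of two candidates by signed measures $\tau_1,\dots,\tau_N$ on $[-1,1]$. Its projection on each $\omega_k$ vanishes, so that
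\[
\sum_i\mathrm e^{\xi s_i\beta_k}\int\mathrm e^{\xi t}\de\tau_i(t)=0\quad\text{for all }\xi\in\R,\qquad\beta_k:=\frac{\la a,\omega_k\ra}{\la\zeta,\omega_k\ra}.
\]
The numbers $\beta_k$ are distinct, and a nontrivial combination of $N$ distinct real exponentials has fewer than $N$ zeros. Hence the Laplace transforms of the measures $\tau_i$ vanish for $\xi\neq0$, and $\tau_i=0$.

It remains to adjust the masses. Let $\Sigma$ be a small closed ball around $m^*$ in the hyperplane $\sum_im_i=1$. Since $T_k(E)$ is admissible, for $m\in\Sigma$ the measure $(T_k)_\sharp\mu_\zeta^m$ is in the closure of the domain of the restriction of $\phi$ to $\cP(T_k(E)+B_{1/n})$. Run the flow of this restriction (Theorem \ref{thm:flow}) for a short time, independent of $m$. We get measures $\nu_k^{n,m}\in\dom(\phi)$, continuous in $m$, supported in $T_k(E)+B_{1/n}$ and at distance at most $1/n$ from $(T_k)_\sharp\mu_\zeta^m$.

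Take a continuous partition of unity $(\chi_i)$ with $\chi_i=1$ near $E_i$, and let $M_n(m)$ be the set of the vectors $(\int\chi_i\de\mu)_i$, as $\mu$ varies among the barycenters of $(\nu_k^{n,m})_k$. The correspondence $M_n$ has closed graph and nonempty convex values. Lemma \ref{le:stab}, applied along convergent sequences in $\Sigma$, shows that $M_n(m)\to m$ uniformly. For large $n$, Kakutani's theorem gives a fixed point $m^n\in\Sigma$ of $m\mapsto m^*+m-M_n(m)$. Then $m^*\in M_n(m^n)$ and $m^n\to m^*$. The corresponding barycenters $\mu^n$ belong to $\dom(\phi)$ by Proposition \ref{prop:Jensen}, and $\mu^n\sto\mu_\zeta^{m^*}$ by Lemma \ref{le:stab} and the choice of the masses.

\claim2{$\sum_im_i^*\delta_{s_ia}\in\cA$.}

The set $Z:=\{\zeta\in O:\mu_\zeta^{m^*}\in\cA\}$ is relatively closed. Let $\zeta\pm\eta\in Z$ be close to a given $\zeta^*\in Z$. Choose a symmetric matrix $A$ with $A\zeta=\eta$ and $\|A\|=|\eta|/|\zeta|$, and set
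\[
u(x):=\tfrac12\sum_i\chi_i(x)\la A(x-s_ia),x-s_ia\ra,
\]
where now $\chi_i$ are fixed smooth cutoffs with disjoint supports, equal to $1$ near $s_ia+[-1,1]\zeta^*$. Then $\|D^2u\|<1$ and $\id\pm\nabla u$ push $\mu^{m^*}_\zeta$ to $\mu^{m^*}_{\zeta\pm\eta}$, so that $\zeta\in Z$ by Corollary \ref{cor:stab}. Claim 1 and Lemma \ref{le:TN} give $Z=O$. Let $\zeta\to0$.

\smallskip
Let $Y$ be the set of the $y\in V^N$ with distinct points such that $\sum_im_i^*\delta_{y_i}\in\cA$. It is relatively closed among the configurations with distinct points. It has the midpoint property of Lemma \ref{le:TN}, by the previous argument with $u$ affine near each point. Write $s\otimes a:=(s_ia)_i$ and $y=\sum_ly^l\otimes e_l$ with $y^l\in\R^N$. By Claim 2, $s\otimes a\in Y$ whenever $a\ne0$, the $s_i$ are distinct and $|s_i||a|<r$.

\claim3{If some $y^l$ has distinct entries, then $\eps y\in Y$ for all small $\eps>0$, locally uniformly in $y$.}

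We can assume that $y^1$ is strictly increasing. The configurations $s\otimes a$ with $s$ strictly increasing, $\la a,e_1\ra>0$ and $|s_i||a|<r$ form a path connected subset of $Y$. They lie in the convex set of the configurations with strictly increasing first coordinates, so their convex hull is contained in $Y$. Now use
\[
y=\sum_{l\ge2}\Big[(y^l+\Lambda y^1)\otimes(\eta e_1+e_l)+\Lambda y^1\otimes(\eta e_1-e_l)\Big]+\Big(y^1-\eta\sum_{l\ge2}(y^l+2\Lambda y^1)\Big)\otimes e_1 .
\]
All the left factors are strictly increasing if $\Lambda$ is large and then $\eta>0$ is small.

\claim4{$y\in Y$ if $|y_i^l|<r/d$ for all $i,l$ and every $y^l$ has distinct entries.}

For $t$ in the convex set $\{t\in[0,\infty)^d:0<\sum_lt_l\le d\}$, the configuration $y(t):=\sum_lt_ly^l\otimes e_l$ has distinct points. It belongs to $Y$ when $t$ is on a coordinate axis (Claim 2) and when $t$ is small (Claim 3). By Lemma \ref{le:TN} it belongs to $Y$ for $t=(1,\dots,1)$.

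\smallskip
The proposition follows since $Y$ is relatively closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:supp}]
Let $z_1,\dots,z_N\in\intt V$ be distinct. Choose $s,\eps\in(0,1)$ with $z_i\in\intt((1-s)V)$ and $\eps V\subset B_{r/(4d)}$, and set $\beta:=(1-s)/(1-s\eps)$. Let $f(y):=\max_i(\la z_i,y\ra-\frac12|z_i|^2)$, and let $L_i$ be the set of the points of $\beta V$ where the $i$-th term attains the maximum. Thus $z_i\in\intt L_i$. For $\eta>0$ consider the proximal map
\[
J(x):=\operatorname*{argmin}_{y\in\beta V}\Big(\eta f(y)+\tfrac12|x-y|^2\Big).
\]
By Moreau's decomposition, $J$ and $\id-J$ are gradients of $C^1$ convex functions. So are
\[
T_1:=\beta^{-1}J,\qquad T_2:=\eps\,\id+(s^{-1}-\eps)(\id-J).
\]
Moreover $(1-s)T_1+sT_2=\id$ and $T_2$ is injective. The compact convex sets $L_i+\eta z_i$ are disjoint, because $\la y-y',z_i-z_j\ra\ge0$ for $y\in L_i$, $y'\in L_j$. For $y\in L_i$ we have $J(y+\eta z_i)=y$ and $T_2(y+\eta z_i)=\eps y+\eta z_i/s$.

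For small $\eta$ we can thus find disjoint smooth bodies $C_i\supset L_i+\eta z_i$ with $z_i\in\intt C_i$ and $T_2(C_i)\subset B_{r/(2d)}$. Their union $E$ satisfies $T_1(E)=V$. It is admissible by \eqref{eq:H}, Proposition \ref{prop:split} and Corollary \ref{cor:stab}. Proposition \ref{prop:shrink} allows us to replace each $C_i$ with $\{z_i\}$.
\end{proof}

\section{Bounded densities have bounded energy}\label{sec:bound}

\begin{theorem}[Local boundedness]\label{thm:bound}
Assume \eqref{eq:H}. For every compact set $K\subset\intt V$ and every $M>0$, $\phi$ is bounded on $\{\mu\in\cP(K):\mu\le M\leb\}$.
\end{theorem}

We will approximate $\mu$ by $2^n$ small particles. We then move and merge the particles without ever decreasing the energy, until their number is independent of $n$.

\subsection{Dilute particle systems}
A \emph{particle} consists of a mass $m>0$, a center $y\in\intt V$ and a \emph{size} $w\in(0,\infty)^d$. Its box is $R:=y+\prod_l[-w^l,w^l]$. A \emph{state} is a finite family of particles with total mass $1$, and its energy is
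\[
G:=\min\Big\{\phi\Big(\sum_im_i\alpha_i\Big):\alpha_i\in\cP(R_i)\Big\}.
\]
It is invariant under relabeling and nonincreasing in the sizes. A state, or any finite family of compact sets $R_i$, is \emph{dilute} if
\[
\dist(R_i,R_{i'})>\diam R_i\qquad\text{for all }i\ne i'.
\]

\begin{lemma}[Convexity of the energy]\label{le:G}\
\begin{enumerate}
\item If $(R_i)$ is dilute and $\mu,\mu'\in\cP(\bigcup_iR_i)$ satisfy $\mu(R_i)=\mu'(R_i)$ for every $i$, then all their optimal couplings are concentrated on $\bigcup_iR_i\times R_i$.
\item For fixed masses, $G$ is a finite and locally convex function of centers and sizes on the open set of dilute states. In particular it is continuous there, and convex on every segment of dilute states.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise, by the balance of the masses, the support contains a cycle of pairs $(x_a,x'_a)\in R_{i_a}\times R_{i_{a+1}}$ with $i_a\ne i_{a+1}$. Then $|x_a-x_a'|>\diam R_{i_a}\ge|x_a-x'_{a-1}|$ for every $a$, against cyclical monotonicity.

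(2) Finiteness follows from Theorem \ref{thm:supp}. The boxes of the states close to a dilute one are contained in a fixed dilute family. By (1), a geodesic between the minimizers of two such states keeps the mass $m_i$ in the linear interpolation of the two $i$-th boxes.
\end{proof}

Choose a polytope $P$ with $K\subset\intt P$ and $P\subset\intt V$, and translate the coordinates so that $0\in\intt P$. In this section $c,C>0$ denote constants depending only on $d,K,P$. Setting $P_j:=(1+1/j)P$ for real $j\ge1$, we have
\begin{equation}\label{eq:shell}
\dist(P_i,\partial P_j)\ge cj^{-2}\qquad\text{if }i\ge j+\tfrac12.
\end{equation}
We fix an integer $j_0$, large with respect to all these constants, with $P_{j_0-2}\subset\intt V$. All the centers will stay in $P_{j_0-2}$. We then fix $\eps>0$ so small that $\delta_j:=\eps\,2^{-(j-j_0)/d}$ satisfies
\begin{equation}\label{eq:small}
\sqrt{\delta_j}\le2^{-3j_0}j^{-70}\quad\text{for every }j\ge j_0,\qquad 2^{j_0}M\eps^d\le1/j_0.
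\end{equation}

A particle of \emph{generation} $j\ge j_0$ has mass $2^{-j}$ and size $w_j$. Here $w_{j_0}:=(\eps,\dots,\eps)$, and $w_j$ is obtained from $w_{j-1}$ by multiplying the component of index $l\equiv j\pmod d$ by $\frac12(1+j^{-2})$. The components of $w_j$ lie between $\delta_j/2$ and $4\delta_j$.

A family of particles of generation $j$ is \emph{separated} if the centers have mutual distances at least $\sqrt{\delta_j}$. A particle of generation $i$ is \emph{$j$-remote} from a set $Q$ if its center has distance at least $\min\{i,j\}^{-5/2}$ from $Q$. By \eqref{eq:small}, it never violates diluteness with particles of size $O(\delta_j)$ centered in $Q+B_{j^{-3}}$. In the next two lemmas we start from a dilute state in which every particle belongs to some generation.

\subsection{Moving and merging particles}

\begin{lemma}[Avoiding collisions]\label{le:move}
Let $Q\subset P_{j_0-1}$ be convex. Let $F$ be a separated family of at most $2^{j_0}j^7$ particles of generation $j$, all the other particles being $j$-remote from $Q$. Regard $G$ as a function of the centers $y$ and the sizes $w$ of a subfamily $I\subset F$. Assume that, for some convex combination,
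\[
y=\sum_a\alpha_ay^a,\qquad\sum_a\alpha_aw_i^a\le w_j\quad(i\in I),
\]
where $y^a\in Q^I$ and the components of $w^a$ belong to $(0,8\delta_j]$. Then there are an index $a$ and $\xi\in(B_{j^{-45}})^I$ such that
\[
G(y,w_j)\le G(y^a+\xi,w^a).
\]
The new state is dilute, and the centers of $F$ are still separated.
\end{lemma}
\begin{proof}
By Carath\'eodory's theorem we can assume that there are at most $2d\#I+1$ terms. Set $\bar w:=\sum_a\alpha_aw^a$. Adding one term at a time, we build $(y,\bar w)$ from the points $(y^a,w^a)$ by means of at most $2d\#I$ segments. Let $\ell:=j^{-45}$, let $\xi_i$, $i\in I$, be independent and uniform in $B_\ell$, and let $\xi_i:=0$ for $i\in F\setminus I$. Consider two distinct particles $i\in I$, $i'\in F$, and condition on $\xi_{i'}$.

Suppose that their centers come within $\sqrt{\delta_j}$ along one of the segments translated by $\xi$ or by $-\xi$. Then $\xi_i$ is within $\sqrt{\delta_j}$ of a given line. Since $d\ge2$, this has probability at most $C\sqrt{\delta_j}/\ell$.

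Suppose that they come within $C\delta_j$ along the segment from $y-\xi$ to $y+\xi$. Since $|y_i-y_{i'}|\ge\sqrt{\delta_j}$, the vector $\xi_i-\xi_{i'}$ is within $C\ell\sqrt{\delta_j}$ of the line spanned by $y_i-y_{i'}$. This has probability at most $C\sqrt{\delta_j}$.

The total probability of these events is at most $C(\#F)^3\sqrt{\delta_j}/\ell\le Cj^{-4}<1$. If $\xi$ avoids them, all the segments involved consist of dilute states, and Lemma \ref{le:G} gives
\[
G(y,w_j)\le G(y,\bar w)\le\max_\pm G(y\pm\xi,\bar w)\le\max_{a,\pm}G(y^a\pm\xi,w^a).\qedhere
\]
\end{proof}

\begin{lemma}[Merging]\label{le:merge}
Let $j>j_0$, $v\in P_{j_0}$ and $j^3\le k\le j^7/2$. Consider $2k$ separated particles of generation $j$ centered in $B_{j^{-30}}(v)$, all the others being $j$-remote from $Q:=B_{j^{-3}}(v)$. They can be replaced by $k$ separated particles of generation $j-1$ centered in $Q$, without decreasing $G$.
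\end{lemma}
\begin{proof}
We take $v$ as the origin, keep the remote particles fixed, and set
\[
h:=j^{-11},\qquad\rho:=j^{-30},\qquad\ell:=j^{-45},\qquad\eta:=\sqrt{\delta_j}\le j^{-70}.
\]
Let $g$ be the maximum of $G$ over all the replacements described in the statement. Let $g^*$ be the maximum over all the separated configurations of $2k$ particles of generation $j$ in $B_\rho$. Both are finite by Lemma \ref{le:G}, and it is enough to show $g^*\le g$. Let $y=(y_i)$ attain $g^*$ and let $\bar y$ be the mean of the points $y_i$. We can assume that $w_j$ and $w_{j-1}$ differ in the first component, and we write $\omega:=w_{j-1}^1$.

Consider a closed lattice polygon with vertices $x_i$, $i\in\mathbb Z/2k\mathbb Z$. Starting from $x_0$ it makes $k-2(d-1)$ steps $he_1$, then two steps $he_l$ for each $l=2,\dots,d$, and then the opposite steps in the same order. It runs along edges of a box whose sides have length at least $2h$, so nonconsecutive vertices have distance at least $\sqrt2h$. We translate it so that the midpoints of its steps are $2\bar y+z_i$ with $\sum_iz_i=0$. Then $|z_i|\le j^{-4}$, and the polygon lies in $\frac12Q$.

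\claim1{There is a state with $G\le g$ consisting of the remote particles and of $2k$ particles with mass $2^{-j}$, centers $2\bar y+z_i+\zeta_i$ and sizes $(u_i,w_j^2,\dots,w_j^d)$, where}
\begin{equation}\label{eq:widths}
|\zeta_i|\le C\eta,\qquad0<u_i\le\omega,\qquad\frac1{2k}\sum_iu_i\le\frac\omega2\Big(1+\frac Ck\Big).
\end{equation}

For $|s|\le\eta$ let $R_i$ be the box of size $w_{j-1}$ centered at $x_i$, except that $R_1$ is centered at $x_1+se_1$. Let $\alpha$ be a minimizer for the state with particles of generation $j-1$ in the even boxes. Let $\beta_{\pm\eta}$ be minimizers for the states with such particles in the odd boxes, with $s=\pm\eta$. Join them by a geodesic $(\beta_s)_{|s|\le\eta}$. By Lemma \ref{le:G}(1), $\beta_s$ is a competitor for the odd state with parameter $s$. We have $\phi(\alpha)\le g$ and $\phi(\beta_s)\le g$.

Let $\gamma$ be an optimal coupling of $\alpha$ and $\beta_s$. By Lemma \ref{le:G}(1), applied to $2Q$ and the remote boxes, it preserves each remote box. It sends the mass of an even box $R_i$ only to $R_{i\pm1}$. Indeed, otherwise Birkhoff's theorem gives $k$ pairs in $\supp\gamma$ which match the even boxes with the odd ones and include two nonconsecutive boxes. Their cost is at least $(k+1)h^2-Ckh\eta$, whereas matching the same points by $i\mapsto i+1$ costs at most $kh^2+Ckh\eta$. This contradicts cyclical monotonicity.

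By the balance of the masses, all the even boxes $R_i$ send the same fraction $\vartheta(\gamma)$ of their mass to $R_{i+1}$. For any choice of one point in each box, the costs of the matchings $i\mapsto i+1$ and $i\mapsto i-1$ differ by $4hs+O(kh\delta_j)$. Hence $\vartheta(\gamma)=0$ if $s=\eta$, and $\vartheta(\gamma)=1$ if $s=-\eta$. The set of optimal couplings is convex and has closed graph in $s$, so we can choose $s$ and $\gamma$ with $\vartheta(\gamma)=\frac12$.

The midpoint of the geodesic induced by $\gamma$ has energy at most $g$, by Proposition \ref{prop:Jensen}. It has one piece of mass $2^{-j}$ for each step $(x_i,x_{i+1})$. This piece is supported in $\frac12(H_i^++H_{i+1}^-)$, where $H_i^\pm$ is the set of the points of $R_i$ which are paired in $\supp\gamma$ with a point of $R_{i\pm1}$. Suppose that both steps at $x_i$ are parallel to $e_1$. Monotonicity gives, for $p^\pm\in H_i^\pm$,
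\[
\la p^+-p^-,x_{i+1}-x_{i-1}\ra\ge-C\delta_j\eta .
\]
So the widths of $H_i^+$ and $H_i^-$ in the direction $e_1$ add up to at most $2\omega+C\delta_j\eta/h\le2\omega(1+C/k)$. For the remaining $4d-2$ vertices they add up to at most $4\omega$. Enclosing each piece in a box and summing over $i$ we obtain \eqref{eq:widths}.

\claim2{Let $\tilde z_i:=\frac{1+\rho}2z_i$. For every $\xi\in(B_\ell)^{2k}$, the state with centers $\bar y+\tilde z_i+\xi_i$ and sizes $(\frac12(u_i+w_j^1),w_j^2,\dots,w_j^d)$ satisfies $G\le\frac12(g+g^*)$.}

It is the midpoint of the state of Claim 1 and of the state with centers $\rho z_i+2\xi_i-\zeta_i$ and sizes $w_j$. Along the segment joining them the centers have mutual distances at least $\rho h/2-C\ell\ge\eta$. So the segment is dilute, and its second endpoint is a competitor for $g^*$.

\claim3{$g^*\le\frac12(g+g^*)$.}

Let $\Sigma:=\frac1{2k}\sum_i\tilde z_i\otimes\tilde z_i$. For every $l$ two of the points $z_i$ differ by $he_l$, so that $\Sigma\ge ch^2/k$. Define
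\[
p_{ii'}:=\frac1{2k}\Big(1+\la y_i-\bar y,\Sigma^{-1}\tilde z_{i'}\ra\Big).
\]
The scalar products are bounded in absolute value by $C\rho k^2/h\le Cj^{-5}$. The matrix $(p_{ii'})$ is therefore doubly stochastic, and by \eqref{eq:widths}
\[
\sum_{i'}p_{ii'}(\bar y+\tilde z_{i'})=y_i,\qquad\sum_{i'}p_{ii'}u_{i'}\le\frac\omega2(1+Cj^{-3})\le w_j^1 .
\]
By Birkhoff's theorem we can apply Lemma \ref{le:move} to $y$ and to the relabelings of the state of Claim 2 with $\xi=0$. Claim 2 bounds the resulting energy by $\frac12(g+g^*)$.

\smallskip
Since $g^*$ is finite, we conclude that $g^*\le g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}
Let $\mu\in\cP(K)$ with $\mu\le M\leb$, and let $h_n^d:=2^{-n}/(2M)$. As $n\to\infty$, a fixed cube $D$ contains about $2^{n+1}M\leb(D)\ge2^{n+1}\mu(D)$ points of $h_n\mathbb Z^d$. We can thus choose $2^n$ distinct lattice points, at vanishing distance from $K$, whose empirical measures converge to $\mu$. Place a particle of generation $n$ at each of them. By \eqref{eq:small}, $(\delta_n/h_n)^d\le2/j_0$, so this state is dilute. Its energy $G_n$ satisfies
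\[
\phi(\mu)\le\liminf_{n\to\infty}G_n .
\]
Let $G^*$ be the maximum of $G$ over the compact set of the separated states of $2^{j_0}$ particles of generation $j_0$ centered in $P_{j_0-1}$. It is finite by Lemma \ref{le:G}, and it does not depend on $\mu$ or $n$. We show that $G_n\le G^*$ for large $n$, by reaching such a state through finitely many operations which do not decrease $G$.

Let $k_j$ be the power of $2$ in $[j^6,2j^6)$. A particle of generation $j$ is \emph{stored} if its center is within $j^{-30}$ of a vertex of $P_j$.

\claim1{We can reach a dilute state in which all the particles are stored, each generation is separated, and for $j>j_0$ fewer than $2k_j$ particles are stored at each vertex of $P_j$.}

We remove the particles from the lattice one at a time. By convexity, $G$ does not decrease if we shift the chosen particle by one of the vectors $\pm\frac12h_ne_1$, and then move it along one of the directions $\pm e_2$ up to $\partial P_{n+1}$. The two segments are dilute: the particle stays at distance at least $h_n/2$ from the other lattice points, and at distance at least $ci^{-2}$ from the stored particles of generation $i\le n$. We then apply to it the following recursive procedure, with $j=n$.
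\begin{quote}
\emph{Move the given particle of generation $j$ to a vertex of $P_j$. If $j>j_0$ and $2k_j$ particles are now stored there, merge them by Lemma \ref{le:merge}, and apply the procedure to the $k_j$ new particles, one after the other.}
\end{quote}

Let us describe the move and check the hypotheses of the lemmas. The given particle lies on $\partial P_{n+1}$ if $j=n$. Otherwise it lies within $(j+1)^{-3}$ of a vertex $v$ of $P_{j+1}$, where no particle of generation $j+1$ is left. Take a line through it, parallel to a supporting hyperplane of $P_{j+1}$ at its position (if $j=n$) or at $v$. In the second case we use a normal which exposes only that vertex, chosen once for each vertex of $P$. Let $Q$ be the intersection of the line with $P_j$.

Let $F$ be the family of the particles of generation $j$ which are not on the initial lattice sites. It is separated and has at most $\max\{Cj^6,2^{j_0}\}$ elements. Every other particle is of one of the following types:
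\begin{itemize}
\item still on the lattice, hence at distance at least $c$ from the complement of $P$;
\item of generation $i>j$ and within $j^{-3}$ of $P_{j+2}$;
\item stored at a vertex of $P_{j+1}$ other than $v$;
\item stored at a vertex of $P_i$, with $i<j$.
\end{itemize}
By \eqref{eq:shell}, all of them are $j$-remote from $Q$ and from $\partial P_j+B_{j^{-3}}$. Lemma \ref{le:move} takes the particle to $x+\xi$, where $x\in\partial P_j$ is an endpoint of $Q$. A second application, to a face of $P_j$ containing $x$ translated by $\xi$, takes it within $2j^{-45}$ of a vertex. The members of $F$ which are not stored there are stored at other vertices or lie within $j^{-3}$ of $P_{j+1}$. So Lemma \ref{le:merge} applies, and the particles it creates are at distance at least $cj^{-2}$ from the stored ones of their generation. This proves the claim.

\claim2{Let $j>j_0$. Suppose that no particle of generation $i>j$ is left, that those of generation $j$ are separated and lie within $j^{-30}$ of $P_j$, and that the others are as in Claim 1. Then all the particles of generation $j$ can be merged, so that the same conditions hold for $j-1$.}

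We apply this step for $j=n,n-1,\dots,j_0+1$. Let $n_j$ be the number of the particles of generation $j$ when their turn comes. Altogether $2^j$ of them have been present, and in Claim 1 they were merged in groups of $2k_j$. Hence $n_j$ is a multiple of $2k_j$. Moreover $n_j\le Ck_j+n_{j+1}/2$, with $n_{n+1}=0$, so that $n_j\le Cj^6$. We can assume $n_j>0$, and then $n_j\ge2j^6$.

Let $Q:=P_{j-1/2}$ and let $q$ be the number of its vertices. Let $\mathcal H\subset Q^{n_j}$ be the set of the configurations of vertices in which every vertex occurs an even number of times, and at least $2j^3$ times. Any configuration of vertices can be turned into an element of $\mathcal H$ by changing only the entries in an arbitrary set of $q(2j^3+2)$ indices. Indeed, we give $2j^3$ or $2j^3+1$ of them to each vertex, according to parity, and the even remainder to one vertex. Averaging over all such sets of indices we obtain
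\[
Q^{n_j}\subset\co\mathcal H+(B_{Cj^{-3}})^{n_j}.
\]
By \eqref{eq:shell} the current centers $y$ satisfy $y+(B_{Cj^{-3}})^{n_j}\subset Q^{n_j}$. Comparing support functions, we get $y\in\co\mathcal H$.

The particles of the other generations are $j$-remote from $Q+B_{j^{-3}}$. Lemma \ref{le:move} takes $y$ within $j^{-45}$ of an element of $\mathcal H$, and Lemma \ref{le:merge} applies at each vertex of $Q$. The new particles lie in $P_{j-1}$, at distance at least $cj^{-2}$ from the stored ones. This proves the claim.

\smallskip
The final state is a competitor for $G^*$, so that $G_n\le G^*$ and $\phi(\mu)\le G^*$.\qed

\part*{Part II. Convexity along generalized geodesics}

\section{Local optimality of generalized geodesics with discrete base}\label{sec:gg}

This section does not use Part I and holds in every dimension. Case (ii) below also covers constraints on the density, for which \eqref{eq:dense} fails.

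\begin{theorem}[Generalized geodesics]\label{thm:gg}
Let $\phi:\cP_2(\R^d)\to(-\infty,+\infty]$ be lower semicontinuous and geodesically convex. Assume that $\phi$ is finite
\begin{enumerate}[\rm(i)]
\item either on all the bounded densities supported in some ball,
\item or on all the compactly supported densities bounded by some $M>0$.
\end{enumerate}
Then conclusions {\rm(2)} and {\rm(3)} of Theorem \ref{thm:main} hold with $\lambda=0$.
\end{theorem}

\begin{lemma}[Local optimality]\label{le:local}
Let $X_0,X_1$ be bounded and let $Z$ take finitely many values $z_i$. Assume that $(X_0,Z)$ and $(X_1,Z)$ are optimal, and that $(X_0,X_1)$ is optimal conditionally on each event $Z=z_i$. For $\alpha\in[0,\infty)^3$ set
\[
Y_\alpha:=\alpha_0X_0+\alpha_1X_1+\alpha_2Z .
\]
If $\alpha^*_2>0$, then $(Y_\alpha,Y_\beta)$ is optimal for all $\alpha,\beta\in[0,\infty)^3$ close enough to $\alpha^*$.
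\end{lemma}
\begin{proof}
The support of the law of $(X_0,X_1,Z)$ is a compact set $\Gamma=\bigcup_i\Gamma_i\times\{z_i\}$, and each $\Gamma_i$ is contained in the subdifferential of a finite convex function $f_i$. For $x=(x_0,x_1,x_2)\in\Gamma$ with $x_2=z_i$ we define
\[
\Psi_{aa}:=\tfrac12|x_a|^2,\qquad\Psi_{01}:=f_i(x_0),\qquad\Psi_{02}:=\la x_0,x_2\ra,\qquad\Psi_{12}:=\la x_1,x_2\ra,
\]
and $\Psi_{ba}:=\la x_a,x_b\ra-\Psi_{ab}$ for $a<b$. Thus $\Psi_{10}=f_i^*(x_1)$ and $\Psi_{20}=\Psi_{21}=0$. For all $a,b$ we have
\begin{equation}\label{eq:cell}
\Psi_{ab}(x')-\Psi_{ab}(x)\ge\la x_b,x_a'-x_a\ra\qquad\text{if }x,x'\in\Gamma,\ x_2=x_2'.
\end{equation}
Set $\Psi:=\sum_{a,b}\alpha_a\beta_b\Psi_{ab}$, $Y_\alpha(x):=\sum_a\alpha_ax_a$, and
\[
\Delta_{\alpha,\beta}(x,x'):=\Psi(x')-\Psi(x)-\la Y_\beta(x),Y_\alpha(x')-Y_\alpha(x)\ra .
\]
By \eqref{eq:cell}, $\Delta_{\alpha,\beta}(x,x')\ge0$ if $x_2=x_2'$. When $\beta=\alpha$ we have $\Psi=\frac12|Y_\alpha|^2$. Since $\la x_a'-x_a,x_2'-x_2\ra\ge0$ on $\Gamma$, it follows that
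\[
\Delta_{\alpha,\alpha}(x,x')=\tfrac12|Y_\alpha(x')-Y_\alpha(x)|^2\ge\tfrac12\alpha_2^2|x_2'-x_2|^2 .
\]
By uniform continuity, $\Delta_{\alpha,\beta}$ is positive on the pairs with $x_2\ne x_2'$ if $\alpha,\beta$ are close to $\alpha^*$. So $\Delta_{\alpha,\beta}\ge0$ on $\Gamma\times\Gamma$, and summing along cycles we see that the support of the law of $(Y_\alpha,Y_\beta)$ is cyclically monotone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gg}]
The existence of a triple satisfying \eqref{eq:conv} and \eqref{eq:gg} is stable when $\sigma,\mu_0,\mu_1$ converge in $W_2$ and the energies of $\mu_0,\mu_1$ converge. This follows from the compactness of the joint laws and the lower semicontinuity of $\phi$. Hence (2) implies (3), and we can assume that $\sigma$ has finite support.

We can also assume that $\mu_0,\mu_1$ have compact support and bounded density. Indeed, $\dom(\phi)$ contains the uniform measure on a ball, and the energy is continuous at $\mu_k$ along the geodesic towards it. The interior points of this geodesic have bounded density by the following remark: if $(X,X')$ is optimal and $a>0$, $a'\ge0$, then by monotonicity $X$ is a $1/a$-Lipschitz function of $aX+a'X'$, so that
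\begin{equation}\label{eq:density}
\iota_X\le C\leb\quad\Longrightarrow\quad\iota_{aX+a'X'}\le Ca^{-d}\leb .
\end{equation}

Couple $\mu_0$ and $\mu_1$ optimally with $\sigma$, and then couple their conditional laws optimally. We obtain a triple as in Lemma \ref{le:local}, which satisfies \eqref{eq:gg}. Set
\[
F(\alpha):=\phi(\iota_{Y_\alpha}),\qquad O:=\{\alpha\in[0,\infty)^3:\alpha_0+\alpha_1>0,\ \alpha_2>0\}.
\]
The function $F$ is lower semicontinuous. By \eqref{eq:density}, applied to the conditional laws, $Y_\alpha$ has a density bounded by $C(\alpha_0+\alpha_1)^{-d}$. The geodesics between these laws are therefore unique. By Lemma \ref{le:local}, $F$ is convex, possibly with infinite values, near each point of $O$. The main point is to exclude the value $+\infty$.

In case (i) we take the center of the ball as the origin and fix a small $\Lambda>0$. In case (ii) we fix a large $\Lambda$. In both cases $F$ is finite, hence convex, on the segment $t\mapsto\Lambda(1-t,t,1)$. Consider the planar trapezoid
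\[
\alpha(s,t):=(1-s)(1-t,t,0)+s\Lambda(1-t,t,1),\qquad s,t\in[0,1].
\]
For $k=0,1$ the pair $(X_k,\Lambda(X_k+Z))$ is optimal, so that
\begin{equation}\label{eq:sides}
F(\alpha(s,k))\le(1-s)\phi(\mu_k)+sF(\alpha(1,k)).
\end{equation}
Thus some sublevel $\{F\le c\}\cap O$, $c<+\infty$, contains the points with $s>0$ of the three sides $t=0$, $s=1$, $t=1$. By Lemma \ref{le:TN} it contains $\alpha(s,t)$ for all $s>0$ and all $t$. The function $t\mapsto F(\alpha(s,t))$ is then finite and locally convex, whence
\[
F(\alpha(s,t))\le(1-t)F(\alpha(s,0))+tF(\alpha(s,1)).
\]
Letting $s\downarrow0$ and using \eqref{eq:sides} and lower semicontinuity, we obtain \eqref{eq:conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We can assume $\lambda=0$. The restriction of $\phi$ to $\cP(V)$, extended by $+\infty$, satisfies \eqref{eq:H}, so item (1) is Theorem \ref{thm:bound}. In particular $\phi$ satisfies condition (i) of Theorem \ref{thm:gg}, which gives (2) and (3).
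\end{proof}

\section{Applications and examples}\label{sec:appl}

\begin{corollary}[No control of derivatives]\label{cor:noreg}
Let $d\ge2$ and let $\phi$ be lower semicontinuous and satisfy \eqref{eq:dense}. Assume that, for some ball $B\subset\intt V$, the densities in each sublevel of $\phi$ form a relatively compact subset of $L^1(B)$. Then $\phi$ is not geodesically $\lambda$-convex for any $\lambda\in\R$.
\end{corollary}
\begin{proof}
The probability densities on $B$ bounded by $2/\leb(B)$ are not relatively compact in $L^1(B)$. If $\phi$ were geodesically $\lambda$-convex, they would lie in one sublevel by Theorem \ref{thm:main}(1).
\end{proof}

The assumption holds whenever $\phi$, local or not, controls a $BV$ norm or a Sobolev norm of any positive order of the density in $B$.

\begin{corollary}[Independence of the scalar product]\label{cor:affine}
Let $\phi$ be as in Theorem \ref{thm:main}{\rm(3)} with $\lambda=0$. For every invertible matrix $L$, the functional $\nu\mapsto\phi(L_\sharp\nu)$ is geodesically convex.
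\end{corollary}
\begin{proof}
Let $\mu_k=L_\sharp\nu_k\in\dom(\phi)$, $A:=(LL^T)^{-1}$ and $\sigma:=A_\sharp\mu_0$. Take a triple satisfying \eqref{eq:conv} and \eqref{eq:gg}. Since $2\la z,x\ra\le\la Ax,x\ra+\la A^{-1}z,z\ra$, with equality only for $z=Ax$, the optimality of $(X_0,Z)$ forces $Z=AX_0$. The optimality of $(X_1,Z)$ then means that $(X_0,X_1)$ maximizes $\E\la L^{-1}X_0,L^{-1}X_1\ra$. So $(L^{-1}X_0,L^{-1}X_1)$ is an optimal coupling of $\nu_0$ and $\nu_1$.
\end{proof}

\begin{remark}[The JKO scheme]
Under \eqref{eq:H}, Theorem \ref{thm:main} and \cite[Lemma 9.2.7]{AGS} show that the theory of \cite[Chapter 4]{AGS} applies to $\phi$. Thus $\nu\mapsto\phi(\nu)+\frac1{2\tau}W_2^2(\mu,\nu)$ has a unique minimizer $J_\tau\mu$ for every $\mu\in\cP(V)$ and $\tau>0$, and \cite[Theorem 4.0.4]{AGS} gives
\[
W_2(\mathsf S_t\mu,J_{t/n}^n\mu)\le\frac{t}{\sqrt2\,n}\,|\partial\phi|(\mu),
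\]
where $|\partial\phi|$ is the metric slope.
\end{remark}

\begin{example}[Dimension one]
For $\mu\in\cP([0,1])$ with quantile function $X_\mu$, let $\phi(\mu):=\int_0^1|X_\mu'|^2$ if $X_\mu\in H^1(0,1)$ and $+\infty$ otherwise. This functional is lower semicontinuous, geodesically convex and densely defined. It is infinite on every measure with disconnected support, so Theorem \ref{thm:main}(1) fails for $d=1$.
\end{example}

\begin{example}[Small domains]\label{ex:two}
The following example is taken from \cite{DFN}. The indicator of the set of the measures $\frac12(\delta_x+\delta_y)$ is lower semicontinuous and geodesically convex. Take the uniform measure on $B_1$ as a base. The generalized geodesic from $\frac12(\delta_{e_1}+\delta_{-e_1})$ to $\frac12(\delta_{e_2}+\delta_{-e_2})$ is unique and its midpoint has four atoms. So \eqref{eq:dense} cannot be omitted in Theorem \ref{thm:main}(2).
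\end{example}

\appendix
\section{Convex bodies as averages of optimal maps}\label{app}

\begin{lemma}\label{le:chords}
Let $d\ge2$, let $C_0$ and $C\subset\intt C_0$ be smooth bodies, $C_t:=(1-t)C_0+tC$, and let $U$ be an open neighborhood of $C_0$. For every small $t>0$ there are finitely many functions $u_k\in C^2_c(U)$ such that
\[
\sum_ku_k=0,\qquad\|D^2u_k\|_\infty\le\tfrac12,\qquad(\id+\nabla u_k)(C_t)=C_0 .
\]
\end{lemma}
\begin{proof}
Let $S:=\partial C_0$, with outer normal $n$ and second fundamental form $\II>0$. For $x\in S$ let $b_t(x)=(1-t)x+tb_1(x)$ be the point of $\partial C_t$ with normal $n(x)$, and let $a(x):=\la x-b_1(x),n(x)\ra>0$. For $f:S\to\R$ we denote by $\nabla^tf(x)\in n(x)^\perp$ the tangential gradient of $f\circ b_t^{-1}$ at $b_t(x)$.

For small $t$ and small $p\in n(x)^\perp$, let $H(t,x,p)$ be the small solution of
\[
b_t(x)+p+H\,n(x)\in S .
\]
The function $H$ is smooth and $H(\eps^2,x,\eps p)=\eps^2\big(a(x)-\frac12\II_x(p,p)\big)+O(\eps^3)$. Hence, for $f=(f_1,\dots,f_q)$, the expression
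\[
\Phi(\eps,f):=\frac1{2q\eps^2}\sum_{k=1}^q\sum_\pm H\big(\eps^2,\cdot,\pm\eps\nabla^{\eps^2}f_k\big)
\]
extends to a $C^1$ map from a neighborhood of $\{0\}\times C^{3,1/2}(S;\R^q)$ to $C^{2,1/2}(S)$, with
\[
\Phi(0,f)=a-\frac1{2q}\sum_k\II(\nabla f_k,\nabla f_k).
\]

\claim1{For small $\eps$ the equation $\Phi(\eps,f^\eps)=0$ has solutions which are bounded in $C^{3,1/2}$.}

By Nash's theorem \cite{Nash}, every smooth Riemannian metric on $S$ is induced by a smooth embedding in $\R^q$, with $q$ depending only on $d$. Let $f$ induce the multiple of the metric of $S$ by the factor $2qa/\operatorname{tr}\II$. Then $\Phi(0,f)=0$, and the differential of $\Phi(0,\cdot)$ at $f$ is
\[
Lv=\sum_k\la X_k,\nabla v_k\ra,\qquad X_k:=-q^{-1}\II\,\nabla f_k .
\]
The smooth fields $X_k$ span every tangent space, so $LL^*$ is a formally self-adjoint elliptic operator of second order. An element $g$ of its kernel is smooth and satisfies $\operatorname{div}(gX_k)=0$ for every $k$. The Lipschitz function $|g|$ satisfies the same equations. Testing them with $f_k$ and summing, we get
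\[
0=\int_S|g|\sum_k\la X_k,\nabla f_k\ra=-2\int_S|g|\,a ,
\]
so that $g=0$. By Schauder theory $L^*(LL^*)^{-1}:C^{2,1/2}\to C^{3,1/2}$ is a bounded right inverse of $L$. The claim follows from the implicit function theorem.

\claim2{The lemma holds for $t=\eps^2$, with $2q$ functions.}

Fix a smooth cutoff $\chi$ with small support, equal to $1$ near $0$. In normal coordinates around $\partial C_t$ set
\[
u_{k,\pm}\big(b_t(x)+s\,n(x)\big):=\chi(s)\Big(\pm\eps f_k^\eps(x)+s\,H\big(t,x,\pm\eps\nabla^tf_k^\eps(x)\big)\Big),
\]
and extend by zero. These functions are supported in $U$, are $O(\eps)$ in $C^2$, and have sum zero by Claim 1. Each $\id+\nabla u_{k,\pm}$ is a diffeomorphism of $\R^d$, and it maps $\partial C_t$ into $S$ by the definition of $H$. The image of $\partial C_t$ is open and closed in the connected manifold $S$, so it coincides with $S$. Therefore $C_t$ is mapped onto $C_0$.
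\end{proof}

\end{document}
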